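\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\epsilon_\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title[Sharp mean field rates for PBSRDD models]{Sharp rates and fluctuations in the mean field limit of particle-based stochastic reaction-drift-diffusion models}
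\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the error in the mean field limit of particle-based stochastic reaction-drift-diffusion models. Forces and reaction kernels need only be bounded and measurable, and no bound on the population is assumed. For a class of acceptance probabilities containing those of Fr\"ohner and No\'e, the concentration fields converge at the optimal rate $\gamma^{-1/2}+\eta$, where $\gamma$ is the system size and $\eta$ the placement range, and we identify the limit of their fluctuations. Under a nondegeneracy condition the mean concentration converges in total variation at the optimal rate $\gamma^{-1}+\eta$. Without that condition this rate can fail and the fluctuations can be non-Gaussian. For acceptance probabilities that are only Lipschitz in the variation norm, we show that the expected limit equation can be wrong. The correct equation is obtained by averaging the acceptance probability over Poisson samples.
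\end{abstract}
\maketitle

\section{Introduction}

We study large populations in particle-based stochastic reaction-drift-diffusion (PBSRDD) models. Molecules diffuse, feel one- and two-body potentials, and take part in reactions that may change their number. To enforce detailed balance, a proposed reaction is accepted with a probability that depends on the whole configuration \cite{FN}. Heldman, Isaacson, Liu and Spiliopoulos \cite{HILS} derived partial integro-differential equations (PIDEs) for the molar concentrations in the limit where the system size $\gamma$ tends to infinity and the range $\eta$ of the mollified product placement tends to zero. Their Theorem~5.1 gives no rate. It also assumes an almost sure bound on the total concentration, which excludes $\varnothing\to\mathrm A$ and $\mathrm A\to2\mathrm A$. Our aim is to find the size and the law of the error without this bound and without smoothness.

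Qualitative limits for related reaction models appear in \cite{IMS,PV} and, for underdamped particles, in \cite{ILS}. Quantitative results are known in more restricted settings. Lim, Lu and Nolen \cite{LLN} obtain a rate for independently diffusing particles whose reactions only change their types. The central limit theorem of \cite{HIMS}, proved in a negative Sobolev space, has no potentials or acceptance step and excludes the discontinuous Doi kernel. For branching diffusions, in which each event has a single parent, rates are given in \cite{FM}, and Cao, Ren and Tan \cite{CRT} prove a weak error of order $1/N$ for twice differentiable coefficients. For $N$ interacting diffusions without reactions, the sharp order $1/N$ for marginals is known even for bounded forces \cite{L23,HR}.

As an illustration, take $\mathrm A+\mathrm B\rightleftarrows\mathrm C$ with the Doi kernel, bounded Lipschitz potentials, the acceptance probabilities of \cite{FN}, and initial particles sampled independently from the initial data of the PIDEs. Let $\mathrm C^\gamma_t$ be the particle concentration field of species C and $\mathrm C_t$ the solution of the PIDEs. We prove that, for $t\le T$ and every Borel set $O\subset\R^d$,
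\[
\bigl\|\mathrm C^\gamma_t(O)-\mathrm C_t(O)\bigr\|_{L^2(\PP)}\le C_T\bigl(\gamma^{-1/2}+\eta\bigr).
\]
If the energy changes of the reactions do not concentrate near zero, then also
\[
\bigl\|\E \mathrm C^\gamma_t-\mathrm C_t\bigr\|_{\rm TV}\le C_T\bigl(\gamma^{-1}+\eta\bigr),
\]
and $\sqrt\gamma(\mathrm C^\gamma-\mathrm C)$ is asymptotically Gaussian when $\sqrt\gamma\,\eta\to0$. The same statements hold for every network with at most two substrates and two products per reaction. None of the orders can be improved in this class.

One would like such rates under the hypothesis of \cite{HILS}, that the acceptance probability is Lipschitz in the variation norm. This is false. Under that hypothesis alone the particles need not converge to the stated PIDEs at all (Example~\ref{ex:fail}), so Theorem~5.1 of \cite{HILS} needs a further condition. The Fr\"ohner--No\'e models are not affected. We show that the Lipschitz hypothesis does give the optimal concentration and correlation bounds, and that it determines a corrected equation which the particles follow. Weak continuity restores the conclusion of \cite{HILS}, but the convergence can then be arbitrarily slow. We do not treat singular forces, underdamped motion, or bounds uniform in time.

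The proofs do not linearize the particle system around the PIDEs until the last step. We first show that adding one particle changes the particle semigroup by an amount that is controlled uniformly in $\gamma$. This works for rough coefficients because the heat flow of the added particle commutes with the dynamics of all the others. Difference operators were used to estimate correlations, for smooth conservative systems and with respect to the initial data, by Duerinckx \cite{D} and by Bernou and Duerinckx \cite{BD}. Our concentration argument combines semigroup interpolation \cite{BGL} with Herbst's method \cite{BLM}, and our correlation estimate is an approximate form of Mecke's formula. The distinction between Lipschitz continuity in variation, which gives uniqueness, and the further continuity used for convergence appears for McKean--Vlasov diffusions in \cite{L18}.

Sections~\ref{S:not}--\ref{S:ass} give the notation, the model and the assumptions. Section~\ref{S:main} states the main results, and Section~\ref{S:FN} applies them to the Fr\"ohner--No\'e model. Section~\ref{S:sharp} shows that they are sharp. The proofs are in Section~\ref{S:proof}, and the Appendix contains the preliminary facts.

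\section{Notation and preliminary definitions}\label{S:not}

A particle is a point $x$ of $E=\R^d\times\{1,\dots,J\}$, which records its position and species. Derivatives and spatial Lipschitz constants refer to the position. We put $\|f\|_{BL}=\|f\|_\infty+\operatorname{Lip}f$. The function $D$ on $E$ equals the diffusivity $D_j>0$ on species $j$, and $S_t=e^{tD\Delta}$ is the heat semigroup. Throughout, $T<\infty$ is fixed and $\gamma\ge2$. We often use
\begin{equation}\label{heat}
\|S_tf\|_{BL}\le Ct^{-1/2}\|f\|_\infty,\qquad 0<t\le T.
\end{equation}

Let $M_F$ be the space of finite nonnegative measures on $E$, with the weak topology. The variation norm of a signed measure is $\|\cdot\|$. A functional $F$ on $M_F$ is called \emph{$a$-Lipschitz} if it is Borel and $|F(\mu)-F(\mu')|\le a\|\mu-\mu'\|$. A configuration is a finite sum $\nu=\sum_i\delta_{x_i}$. Sums over $x\in\nu$ are taken with multiplicity, and $\nu^{(k)}$ is the counting measure of ordered $k$-tuples of distinct particles, with $\nu^{(0)}=1$.

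\begin{definition}
There are $L$ reactions. Reaction $\ell$ has $k_\ell\le2$ substrates and $n_\ell\le2$ products. A \emph{reaction event} is a triple $z=(\ell,\bm x,\bm y)$ with $\bm x\in E^{k_\ell}$ and $\bm y\in E^{n_\ell}$. It changes a configuration by
\[
\Gamma_z=\sum_{i}\delta_{y_i}-\sum_i\delta_{x_i}.
\]
\end{definition}

\begin{definition}\label{def:poi}
For a bounded Borel functional $F$ on $M_F$, its \emph{Poisson average} is $\hat F^\gamma(\xi)=\E F(\Pi/\gamma)$, where $\Pi$ is a Poisson point process with intensity $\gamma\xi$.
\end{definition}

Two Poisson processes can be coupled so that the expected number of unshared points is the variation distance between their intensities. Hence $\hat F^\gamma$ is $a$-Lipschitz whenever $F$ is.

\section{Generator and process-level description}

The drift is
\[
b(x,\mu)=b_0(x)+\int b_1(x,x')\,\mu(dx').
\]
Potentials correspond to $b_0=-\nabla v$ and $b_1=-\nabla_xu$, but we do not need the gradient form. Reaction $\ell$ has a rate kernel $K_\ell(\bm x)$, which includes the indicator of the substrate species and the symmetry factor $1/\bm\alpha^{(\ell)}!$ of \cite{HILS}. Write $\zeta=(1/\gamma,\eta)$. Products are placed by a probability kernel $m^\zeta_\ell(d\bm y|\bm x)$, and the event $z$ is accepted with probability $\pi^\zeta(z,\mu)$. The configuration process $\nu^\zeta_t$ has generator
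\begin{align*}
\cL^\zeta F(\nu)&=\sum_{x\in\nu}\Bigl[D\Delta_x+b\Bigl(x,\frac{\nu-\delta_x}{\gamma}\Bigr)\cdot\nabla_x\Bigr]F(\nu)
+\int\bigl[F(\nu+\Gamma_z)-F(\nu)\bigr]r^\zeta(\nu,dz),\\
r^\zeta(\nu,dz)&=\gamma^{1-k_\ell}\,\nu^{(k_\ell)}(d\bm x)\,K_\ell(\bm x)\,m_\ell^\zeta(d\bm y|\bm x)\,\pi^\zeta(z,\nu/\gamma).
\end{align*}
Integrals over $z$ include the sum over $\ell$. Between reactions the positions solve an equation with bounded drift and nondegenerate additive noise, which is well posed by Girsanov's theorem. The molar concentration field is $\mu^\zeta_t=\nu_t^\zeta/\gamma$.

Given limiting data $m_\ell$ and $\pi$, set $\lambda[\mu](dz)=\mu^{\otimes k_\ell}(d\bm x)K_\ell(\bm x)m_\ell(d\bm y|\bm x)$ and
\[
\cA(f,\mu)=\ip{b(\cdot,\mu)\cdot\nabla f}{\mu}+\int\ip f{\Gamma_z}\,\pi(z,\mu)\,\lambda[\mu](dz).
\]
The PIDEs of \cite{HILS} state that $\frac d{dt}\ip f{\xi_t}=\ip{D\Delta f}{\xi_t}+\cA(f,\xi_t)$ for $f\in C_b^2$. We use the equivalent mild form
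\begin{equation}\label{pide}
\ip f{\xi_t}=\ip{S_tf}{\xi_0}+\int_0^t\cA(S_{t-s}f,\xi_s)\,ds,\qquad f\text{ bounded and Borel}.
\end{equation}

\section{Assumptions for the mean field limit}\label{S:ass}

Fix $\Lambda\geq1$. Constants $C,c>0$ depend only on $d,J,L,(D_j),\Lambda,T$, and on the integer $q$ below where it occurs. Constants $C_k$ may also depend on $k$.

\begin{assumption}\label{A1}
We have $\nu_0^\zeta=\sum_{i=1}^n\delta_{X_i}$, where $n\le\Lambda\gamma$ is deterministic and the $X_i$ are independent. They need not have the same law, and they may be deterministic. Also $\xi_0\in M_F$ and $\|\xi_0\|\le\Lambda$.
\end{assumption}

\begin{assumption}\label{A2}
The functions $b_0$, $b_1$ and $K_\ell\ge0$ are Borel and bounded by $\Lambda$. The functions $\pi^\zeta$ and $\pi$ are Borel with values in $[0,1]$, and $\pi(z,\cdot)$ is $\Lambda$-Lipschitz for every $z$.
\end{assumption}

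The placement kernels are arbitrary. In particular they may be Dirac masses. No bound on the population is needed, because of the following lemma, which is proved in the Appendix.

\begin{lemma}\label{L:apriori}
Under Assumptions~\ref{A1} and~\ref{A2} there is a constant $M\ge\Lambda$ with the following properties.
\begin{enumerate}
\item The variable $X=\sup_{t\le T}\|\mu_t^\zeta\|$ satisfies $\E e^{c\gamma X}\le e^{C\gamma}$ and $\PP(X>M)\le e^{-\gamma}$.
\item Equation \eqref{pide} has a unique bounded $M_F$-valued solution, and $\|\xi_t\|\le M$ on $[0,T]$.
\item If $\pi$ ranges over all functions allowed by Assumption~\ref{A2}, with the other data fixed, the measures $\int_0^T\xi_s\,ds$ form a tight family.
\end{enumerate}
\end{lemma}

The errors in the data are measured by
\begin{align*}
\eps&=\sup\Bigl|\int g(\bm y)\bigl[\pi^\zeta(z,\mu)m^\zeta_\ell(d\bm y|\bm x)-\pi(z,\mu)m_\ell(d\bm y|\bm x)\bigr]\Bigr|,\\
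e_\zeta&=\sup_{\|f\|_{BL}\le1}\ip f{\E\mu_0^\zeta-\xi_0},\qquad
e_\zeta(t)=\min\bigl\{t^{-1/2}e_\zeta,\ \|\E\mu_0^\zeta-\xi_0\|\bigr\}.
\end{align*}
The first supremum is over $\ell$, $\bm x$, $\|\mu\|\le M+1$ and $\|g\|_{BL}\le1$. If $\lfloor\gamma\|\xi_0^j\|\rfloor$ particles of each species $j$ are sampled independently from the normalized $\xi_0^j$, then $e_\zeta$ and $e_\zeta(t)$ are at most $J/\gamma$.

\begin{remark}\label{R:source}
In \cite{HILS}, $\pi$ is also Lipschitz in $\bm y$, and $m^\eta$ is obtained from $m$ by displacing each product by at most $\eta$. Hence
\[
\eps=O(\eta)+\sup|\pi^\gamma-\pi|.
\]
We read their Assumption~4.11 as saying that this supremum, taken also over the measure, tends to zero, which is how their proof uses it. Data given only on $\{\|\mu\|\le C_\circ\}$ are extended by composing with the $2$-Lipschitz map $\mu\mapsto\mu\min\{1,C_\circ/\|\mu\|\}$. Random initial data with dependent particles are handled by conditioning. Thus our setting contains that of \cite{HILS}.
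\end{remark}

For explicit rates we assume that $\pi$ depends on finitely many spatial averages, which may vary with the event.

\begin{assumption}\label{A3}
We have $\pi(z,\mu)=h_z(\ip{w_z}\mu)$. Here $w_z:E\to\R^q$ is bounded by $\Lambda$, the function $h_z:\R^q\to[0,1]$ has Lipschitz constant at most $\Lambda$, and both are jointly Borel in $z$ and their argument.
\end{assumption}

\section{Mean field limit, rates and fluctuations}\label{S:main}

Let $\xi$ solve \eqref{pide}. Let $\hat\xi^\gamma$ solve the same equation, from the same $\xi_0$, with $\pi(z,\cdot)$ replaced by its Poisson average $\hat\pi^\gamma(z,\cdot)$.

\begin{theorem}[General acceptance probabilities]\label{T1}
Let Assumptions~\ref{A1} and~\ref{A2} hold.
\begin{enumerate}
\item[(a)] For every $1$-Lipschitz $F$, $t\le T$, $2\le p\le\gamma$ and $k\ge1$,
\begin{align*}
\|F(\mu_t^\zeta)-\E F(\mu_t^\zeta)\|_{L^p}&\le C\bigl(\sqrt{p/\gamma}+\eps\bigr),\\
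\|\E(\mu_t^\zeta)^{\otimes k}-(\E\mu_t^\zeta)^{\otimes k}\|&\le C_k\bigl(\gamma^{-1}+\eps\bigr).
\end{align*}
\item[(b)] Let $\gamma\to\infty$ and $\eps+e_\zeta\to0$. Then, for $0<t\le T$ and $f\in C_b^2$,
\[
\|\E\mu_t^\zeta-\hat\xi_t^\gamma\|\to0,\qquad \E\sup_{s\le T}|\ip f{\mu^\zeta_s-\hat\xi_s^\gamma}|\to0 .
\]
\item[(c)] Suppose in addition that $\hat\pi^\gamma(z,\xi_s)\to\pi(z,\xi_s)$ for all $z$ and $s>0$, as is the case when each $\pi(z,\cdot)$ is weakly continuous. Then $\sup_{t\le T}\|\hat\xi^\gamma_t-\xi_t\|\to0$, and $\mu^\zeta\to\xi$ in probability in $\mathbb D_{M_F}[0,T]$.
\end{enumerate}
\end{theorem}

By (b), the conclusion of \cite[Theorem~5.1]{HILS} holds if and only if $\hat\xi^\gamma\to\xi$ weakly, uniformly on $[0,T]$.

\begin{theorem}[Optimal rates]\label{T2}
Let Assumptions~\ref{A1}--\ref{A3} hold. For $0<t\le T$, $2\le p\le\gamma$ and $k\ge1$,
\begin{align}
\sup_{\|f\|_\infty\le1}\|\ip f{\mu_t^\zeta-\xi_t}\|_{L^p}&\le C\bigl(\sqrt{p/\gamma}+\eps+e_\zeta(t)\bigr),\label{strong}\\
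\sup_{\|f\|_{C_b^2}\le1}\Bigl\|\sup_{s\le T}|\ip f{\mu_s^\zeta-\xi_s}|\Bigr\|_{L^p}&\le C\bigl(\sqrt{p/\gamma}+\eps+e_\zeta\bigr),\label{path}\\
\|\E(\mu_t^\zeta)^{\otimes k}-\xi_t^{\otimes k}\|&\le C_k\bigl(\theta_\gamma+\eps+e_\zeta(t)\bigr).\label{weak}
\end{align}
Here $\theta_\gamma=\gamma^{-1/2}$. If every $\nabla h_z$ has Lipschitz constant at most $\Lambda$, one may take $\theta_\gamma=\gamma^{-1}$.
\end{theorem}

To describe the fluctuations, let $\sm(ds,dz)=\lambda[\xi_s](dz)\,ds$ on $[0,T]$. Let $\cA_s$ be $\cA$ with the acceptance probability frozen at $\pi(z,\xi_s)$, and put
\[
\cB_sf(x)=\frac d{d\tau}\Big|_{\tau=0}\cA_s(f,\xi_s+\tau\delta_x).
\]
Since $\|\cB_sf\|_\infty\le C\|f\|_{BL}$, it follows from \eqref{heat} that the linear equation
\begin{equation}\label{back}
f_{s,t}=S_{t-s}f+\int_s^tS_{s'-s}\,\cB_{s'}f_{s',t}\,ds'
\end{equation}
has a unique solution with $\|f_{s,t}\|_{BL}\le C\|f\|_{BL}$. Finally, set
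\[
\mathcal Q(f,g,\mu)=\ip{2D\nabla f\cdot\nabla g}\mu+\int\ip f{\Gamma_z}\ip g{\Gamma_z}\,\pi(z,\mu)\,\lambda[\mu](dz).
\]

\begin{theorem}[Fluctuations]\label{T3}
Let Assumptions~\ref{A1}--\ref{A3} hold, with $\|w_z\|_{BL}\le\Lambda$. Suppose that $h_z$ has a one-sided directional derivative $h'_{s,z}(u)$ at $\ip{w_z}{\xi_s}$ in every direction $u\in\R^q$. As $\gamma\to\infty$, suppose that
\[
\sqrt\gamma\bigl(\eps+\|\E\mu_0^\zeta-\xi_0\|\bigr)\to0,\qquad
\gamma\operatorname{Cov}\bigl(\ip f{\mu_0^\zeta},\ip g{\mu_0^\zeta}\bigr)\to\mathcal Q_0(f,g)
\]
for all bounded Lipschitz $f,g$. Then the field $Z_t^\zeta(f)=\sqrt\gamma\ip f{\mu_t^\zeta-\xi_t}$, indexed by $t\le T$ and such $f$, converges in finite-dimensional distributions to the solution of
\begin{equation}\label{Z}
Z_t(f)=\cN_t(f)+\int_{\{s\le t\}}\ip{f_{s,t}}{\Gamma_z}\,h'_{s,z}\bigl(Z_s(w_z)\bigr)\,\sm(ds,dz).
\end{equation}
Here $\cN$ is the centered Gaussian field with covariance
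\[
\E\,\cN_t(f)\cN_{t'}(g)=\mathcal Q_0(f_{0,t},g_{0,t'})+\int_0^{t\wedge t'}\mathcal Q(f_{s,t},g_{s,t'},\xi_s)\,ds .
\]
For $f_1,\dots,f_n\in C_b^2$ the convergence holds in $\mathbb D_{\R^n}[0,T]$. If $h'_{s,z}$ is linear for $\sm$-almost every $(s,z)$, then $Z$ is a centered Gaussian field.
\end{theorem}

Taking $f=w_z$ componentwise in \eqref{Z} gives a closed Volterra equation for $(s,z)\mapsto Z_s(w_z)$. The proof shows that it has a unique solution in $L^1(\sm;\R^q)$, and this determines $Z$.

\section{A specific example: the Fr\"ohner--No\'e model}\label{S:FN}

Let the potentials $v$ and $u$ be bounded and Lipschitz, and let the placement kernels be those of \cite{HILS}. The limiting acceptance probability of \cite{FN,HILS} is
\[
\pi(z,\mu)=\min\{1,e^{-\psi(z,\mu)}\},\qquad \psi(z,\mu)=\ip v{\Gamma_z}+\ip{w_z}\mu,\qquad w_z(x')=\ip{u(\cdot,x')}{\Gamma_z}.
\]
For reactions without an acceptance step we put $\pi=1$ and $w_z=0$.

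The function $h(a)=\min\{1,e^{-a}\}$ is $1$-Lipschitz and has one-sided derivatives everywhere. Hence Assumption~\ref{A3} holds, as do the conditions on $h_z$ and $w_z$ in Theorem~\ref{T3}. At finite $\gamma$ the exponent differs from $\psi$ by a bounded number of terms of the form $u/\gamma$. The reweighting of the placement kernel in \cite[Section~6]{HILS} changes it by $O(1/\gamma)$ in variation. Together with Remark~\ref{R:source}, this gives $\eps=O(\eta+\gamma^{-1})$.

Since $h$ has a corner at $0$, the error of the mean depends on how many reactions have an energy change close to zero.

\begin{theorem}\label{T4}
In the Fr\"ohner--No\'e model, suppose that for some $\alpha\in(0,1]$
\begin{equation}\label{margin}
\sm\bigl\{(s,z):\ w_z\not\equiv0,\ |\psi(z,\xi_s)|\le a\bigr\}\le\Lambda a^\alpha\qquad\text{for all }a>0.
\end{equation}
Then \eqref{weak} holds with $\theta_\gamma=\gamma^{-(1+\alpha)/2}$. The limit in Theorem~\ref{T3} is Gaussian whenever the set in \eqref{margin} with $a=0$ is $\sm$-null.
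\end{theorem}

Condition \eqref{margin} holds with $\alpha=1$ if the distribution of the energy change under $\sm$ has a bounded density near zero.

\begin{remark}
The simulations in \cite[Section~7]{HILS} report errors in the mean of about $0.005$ at $\gamma=50$ and $0.00025$ at $\gamma=1000$. This agrees with the order $\gamma^{-1}$. That example is posed on a circle, and we have not checked \eqref{margin} for it.
\end{remark}

\section{Sharpness of the results}\label{S:sharp}

In these examples $\gamma$ is an integer, the diffusivities are equal, $K=1$ on the relevant species, and there are no forces. We start with $\gamma$ particles of species A and $\gamma$ spectators. Each spectator is of species B or $\mathrm B'$ according to a fair coin. All positions are independent and uniform in the unit cube, and $\xi_0=\E\mu_0^\zeta$.

\begin{example}[Lipschitz continuity in variation is not enough]\label{ex:fail}
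Take the reaction $\mathrm A\to\mathrm A^*$ with
\[
\pi^\zeta(\mu)=\pi(\mu)=\min\{1,\text{total mass of the atoms of }\mu\}.
\]
This functional is $1$-Lipschitz, and all the assumptions of \cite{HILS} hold. In the particle system $\pi=1$, so the mass of A tends to $e^{-t}$. The solution of \eqref{pide} has no atoms, so along it $\pi=0$ and the mass of A stays equal to $1$. Here $\hat\pi^\gamma(\xi_t)\to1$, in agreement with Theorem~\ref{T1}.

Weak continuity excludes this behavior but gives no rate. Let $\omega\le1$ be a concave modulus of continuity. Let $\|\cdot\|_\omega$ be the norm dual to functions that are bounded by $1$ and have modulus $\omega$. Write $\mu^{\rm sp}$ for the spatial distribution of the spectators and $\rho_s$ for its mean at time $s$. The functional
\[
\pi(\mu)=\min\Bigl\{1,\inf_{s\le T}\|\mu^{\rm sp}-\rho_s\|_\omega\Bigr\}
\]
is $1$-Lipschitz and weakly continuous, and it vanishes along $\xi$. The density of $\rho_s$ is at most $1$. Testing with $\omega(\operatorname{dist}(\cdot,\operatorname{supp}\mu^{\rm sp}))$ therefore gives $\pi\ge\frac12\omega(c\gamma^{-1/d})$ in the particle system. The error in the mean mass of A is at least of this order, which can tend to zero arbitrarily slowly.
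\end{example}

\begin{example}[The orders $\gamma^{-1/2}$, $\eta$ and $\gamma^{-1}$]
For $\mathrm A\to\mathrm A^*$ with $\pi=1$, the number of A particles is binomial, so $\gamma^{-1/2}$ is optimal in \eqref{strong}. If the product is displaced according to a mollifier $G_\eta$ with nonzero mean, its mean concentration is $G_\eta*\xi_t^{\mathrm A^*}$. Comparing Fourier transforms at a fixed small frequency shows that the error is at least of order $\eta$.

For $\mathrm A+\mathrm B\to\mathrm B$ with $\pi=1$, the mean mass of A is
\[
e^{-t/2}\cosh\Bigl(\frac t{2\gamma}\Bigr)^\gamma=e^{-t/2}\Bigl(1+\frac{t^2}{8\gamma}+o(\gamma^{-1})\Bigr),
\]
whereas the PIDEs give $e^{-t/2}$. Thus $\gamma^{-1}$ is optimal in \eqref{weak}.
\end{example}

\begin{example}[A degenerate Fr\"ohner--No\'e model]
Take $\mathrm A\rightleftarrows\mathrm A^*$ with the constant potentials $u_{\mathrm A^*,\mathrm B}=1$ and $u_{\mathrm A^*,\mathrm B'}=-1$, and all other potentials zero. Let $W$ be the mass of B minus the mass of $\mathrm B'$, so that $\sqrt\gamma W$ converges in law to a standard normal variable $G$. The forward and backward rates are $e^{-W_+}$ and $e^{-W_-}$.

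Given $W$, the reacting particles switch species independently. Each is of species A at time $t$ with probability $a(t)+c_1W_+-c_2W_-+O(W^2)$, where $a(t)=(1+e^{-2t})/2$ and
\[
c_1=\int_0^te^{-2(t-s)}a(s)\,ds,\qquad c_2=\int_0^te^{-2(t-s)}(1-a(s))\,ds .
\]
Since $c_1-c_2=te^{-2t}>0$, the error of the mean is of exact order $\gamma^{-1/2}$. The rescaled fluctuation converges to $c_1G_+-c_2G_-$ plus an independent Gaussian. By Cram\'er's decomposition theorem this limit is not Gaussian. Hence neither conclusion of Theorem~\ref{T4} holds without a nondegeneracy condition.
\end{example}

\section{Proofs of the theorems}\label{S:proof}

We use the singular Gr\"onwall inequality \cite[Lemma~7.1.1]{H} in the following form. If $\kappa\ge0$ is integrable and
\[
\kappa_t\le a_1t^{-1/2}+a_2+C\int_0^t(t-s)^{-1/2}\kappa_s\,ds
\]
on $(0,T]$, then $\kappa_t\le C'(a_1t^{-1/2}+a_2)$.

\subsection{Localization and the reference process}

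Multiply $r^\zeta$ by
\[
\chi(\nu)=\min\bigl\{1,(M+1-\|\nu\|/\gamma)_+\bigr\}.
\]
The modified and original processes can be coupled so that they agree on $\{X\le M\}$. By Lemma~\ref{L:apriori} and the Cauchy--Schwarz inequality, for $2\le p\le\gamma$,
\[
\E\bigl[(1+X)^k1_{\{X>M\}}\bigr]\le C_ke^{-\gamma/2},\qquad
\|(1+X)1_{\{X>M\}}\|_{L^p}\le Ce^{-\gamma/(2p)}\le C\sqrt{p/\gamma}.
\]
It therefore suffices to prove the theorems for the modified process, which we again call $\nu^\zeta$.

Let $\Ss_n$ be the set of configurations with at most $n$ particles. Put $N=\lceil\gamma(M+1)\rceil+4$ and $\Ss=\Ss_N$. Both $\Ss$ and $\Ss_{N-1}$ are invariant, and the process starts in $\Ss_{N-1}$.

The \emph{reference process} $\nu_t$ is the modified process with the same $\gamma$ and initial law, but with $(m,\pi)$ in place of $(m^\zeta,\pi^\zeta)$. It is the special case $\eps=0$. We denote its jump kernel, generator and semigroup by $r$, $\cL$ and $P_t$, and we put $\mu_t=\nu_t/\gamma$ and $\bar\mu_t=\E\mu_t$. The two properties of $r$ that drive the proof are
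\begin{equation}\label{rates}
\|r(\nu,\cdot)\|\le C\gamma,\qquad\|r(\nu+\delta_x,\cdot)-r(\nu,\cdot)\|\le C .
\end{equation}
For the second, note that adding a particle creates at most $C\gamma^{k_\ell-1}$ new substrate tuples and changes $\chi\pi$ by at most $C/\gamma$.

Let $P_t^0$ be the semigroup of independently diffusing particles, and put
\[
\cD_xF(\nu)=F(\nu+\delta_x)-F(\nu).
\]
We call a function \emph{smooth} if it is bounded together with all its derivatives. Section~\ref{S:calc} justifies three standard points. First, the backward equation and It\^o's formula apply to $P_t\Phi$ for smooth $\Phi$, and to the functions built from it below. Second, the law of $\nu_t^\zeta$ is absolutely continuous for $t>0$. Third, we may therefore assume that terminal functions are smooth, since applying $P^0_\delta$ preserves bounds on $F$ and $\cD_xF$, and $P^0_\delta F\to F$ almost everywhere.

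\subsection{The effect of one particle}

\begin{lemma}\label{L:grad}
There are constants $a_*$ and $C_*$, with $C_*a_*\le1/4$, such that the following holds. Let $\Phi$ be smooth on $\Ss$, with $\inf\Phi>0$ and $|\cD_x\Phi|\le a\Phi$ for some $a\le a_*$. Then $U_t=P_t\Phi$ satisfies, on $E\times\Ss_{N-1}$,
\begin{equation}\label{mult}
|\cD_xU_t|+\sqrt t\,|\nabla_x\cD_xU_t|\le C_*a\,U_t,\qquad t\le T.
\end{equation}
If $F$ is smooth and $|\cD_xF|\le a$, with $a$ arbitrary, then
\begin{equation}\label{add}
|\cD_xP_tF|+\sqrt t\,|\nabla_x\cD_xP_tF|\le C_*a .
\end{equation}
\end{lemma}

The lemma also bounds the gradient in each particle of $\nu$, because
\begin{equation}\label{ident}
\nabla_{x'}U(\nu)=(\nabla_{x'}\cD_{x'}U)(\nu-\delta_{x'}),\qquad x'\in\nu .
\end{equation}

\begin{proof}
Put $V_t(x,\nu)=\cD_xU_t(\nu)$. Subtracting the backward equations at $\nu+\delta_x$ and at $\nu$ gives
\begin{equation}\label{comm}
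\partial_tV=(\cL+D\Delta_x)V+\cE,
\end{equation}
where $\cL$ acts on $\nu$ only and
\begin{align*}
\cE(x,\nu)={}&b(x,\nu/\gamma)\cdot\nabla_xV(x,\nu)+\frac1\gamma\sum_{x'\in\nu}b_1(x',x)\cdot\nabla_{x'}U(\nu+\delta_x)\\
&+\int\bigl[U(\nu+\delta_x+\Gamma_z)-U(\nu+\delta_x)\bigr]\bigl[r(\nu+\delta_x,dz)-r(\nu,dz)\bigr].
\end{align*}
Let $a_t=\sup|V_t|/U_t$ and $g_t=\sup|\nabla_xV_t|/U_t$, with suprema over $E\times\Ss_{N-1}$. Both are bounded in $t$, and $a_t$ is continuous.

As long as $a_t\le1/2$, adding or removing a particle changes $U_t$ by a factor between $1/2$ and $2$. Hence \eqref{rates} and \eqref{ident} give
\begin{equation}\label{Ebound}
|\cE_t(x,\nu)|\le C(a_t+g_t)\,U_t(\nu).
\end{equation}
The operator $\cL+D\Delta_x$ generates the product semigroup $S_t\otimes P_t$, so
\[
V_t=(S_t\otimes P_t)V_0+\int_0^t(S_{t-s}\otimes P_{t-s})\,\cE_s\,ds .
\]
Apply $P_{t-s}$ first and use $P_{t-s}U_s=U_t$. Then apply \eqref{heat} in the variable $x$. This yields
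\[
a_t\le a+C\int_0^t(a_s+g_s)\,ds,\qquad g_t\le Cat^{-1/2}+C\int_0^t(t-s)^{-1/2}(a_s+g_s)\,ds .
\]
Gr\"onwall's inequality for $a_t+g_t$, followed by the first bound, gives $a_t+\sqrt t\,g_t\le C_*a$ with $C_*\ge1$. Choose $a_*=1/(4C_*)$. By continuity $a_t$ never reaches $1/2$, which proves \eqref{mult}.

For \eqref{add}, apply \eqref{mult} to $\Phi=R+F$ and let the constant $R$ tend to infinity.
\end{proof}

We also need to know how $\cL$ acts on a sum over a tagged particle. For a function $H$ on $E\times\Ss_{N-1}$, put
\[
\Sigma H(\nu)=\sum_{x\in\nu}H(x,\nu-\delta_x).
\]
Let $[H](\nu)$ be the supremum of $|H(x,\nu')-H(x,\nu)|+|\nabla_{x'}H(x,\nu')|$ over all $x\in E$, all $\nu'\in\Ss_{N-1}$ with $\|\nu'-\nu\|\le5$, and all $x'\in\nu'$.

\begin{lemma}\label{L:tag}
On $\Ss_{N-1}$, with $b=b(x,\nu/\gamma)$ inside $\Sigma$,
\[
\cL\Sigma H=\Sigma\bigl[(\cL+D\Delta_x)H+b\cdot\nabla_xH\bigr]+\int\ip{H(\cdot,\nu)}{\Gamma_z}\,r(\nu,dz)+O\bigl(\gamma[H](\nu)\bigr).
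\]
\end{lemma}

\begin{proof}
The transport terms on the two sides agree, except for the force that the tagged particle exerts on the others. This contributes
\[
\frac1\gamma\sum_{x\in\nu}\ \sum_{x'\in\nu-\delta_x}b_1(x',x)\cdot\nabla_{x'}H(x,\nu-\delta_x)=O(\gamma[H]).
\]
At an event $z$, the function $\Sigma H$ changes by
\begin{align*}
&\sum_{x\text{ not a substrate}}\bigl[H(x,\nu-\delta_x+\Gamma_z)-H(x,\nu-\delta_x)\bigr]\\
&\qquad+\sum_iH(y_i,\nu+\Gamma_z-\delta_{y_i})-\sum_iH(x_i,\nu-\delta_{x_i}).
\end{align*}
For a fixed particle $x$, the rate of the events that do not consume it differs from $r(\nu-\delta_x,\cdot)$ by at most $C$ in variation, as in \eqref{rates}. So the first line integrates to the jump part of $\Sigma\cL H$, up to $O(\gamma[H])$. The second line equals $\ip{H(\cdot,\nu)}{\Gamma_z}+O([H])$, and the total jump rate is at most $C\gamma$.
\end{proof}

\subsection{Concentration}

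\begin{lemma}\label{L:conc}
Let $F$ be Borel on $\Ss$ with $|\cD_xF|\le1/\gamma$. For all $t\le T$ and $\tau\in\R$,
\begin{equation}\label{laplace}
\log\E\exp\bigl\{\tau\bigl(F(\nu_t^\zeta)-\E F(\nu_t)\bigr)\bigr\}\le C\tau^2/\gamma+C|\tau|\eps .
\end{equation}
Consequently, for $p\ge2$ and $u>0$,
\begin{gather}
|\E F(\nu^\zeta_t)-\E F(\nu_t)|\le C\eps,\qquad
\|F(\nu_t^\zeta)-\E F(\nu_t)\|_{L^p}\le C\bigl(\sqrt{p/\gamma}+\eps\bigr),\label{transfer}\\
\PP\bigl(|F(\nu_t)-\E F(\nu_t)|>u\bigr)\le2e^{-c\gamma u^2}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
The oscillation of $F$ on $\Ss$ is at most $C$, so \eqref{laplace} is immediate when $|\tau|>a_*\gamma/2$. Otherwise Lemma~\ref{L:grad} applies to $\Phi=e^{\tau F}$ with $a=2|\tau|/\gamma$. In this proof $U=P_{t-s}\Phi$ and $V=\cD_xU$. Thus $(\partial_s+\cL)U=0$ and $\E U(\nu_s)=\E\Phi(\nu_t)$.

Put $I=\sum_{x\in\nu}D|\nabla_xU|^2/U$. The inequality $u'\log(u'/u)-u'+u\le(u'-u)^2/u$, together with \eqref{rates} and \eqref{mult}, gives
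\begin{equation}\label{ent}
(\partial_s+\cL)(U\log U)\le I+C\gamma a^2U .
\end{equation}
The direct bound $I\le C\gamma a^2U/(t-s)$ is not integrable in $s$. To estimate $I$ we apply Lemma~\ref{L:tag} to $H=V^2/U$.

The map $(v,u)\mapsto v^2/u$ is convex, and $U$ does not depend on $x$. Hence \eqref{comm} implies
\[
(\partial_s+\cL+D\Delta_x)H\ge 2D|\nabla_xV|^2/U-2V\cE/U .
\]
By \eqref{ident} and $U(\nu-\delta_x)\le2U(\nu)$, we have $\Sigma(2D|\nabla_xV|^2/U)\ge I$. By \eqref{mult}, \eqref{ident} and \eqref{Ebound},
\[
0\le H\le Ca^2U,\qquad |V\cE/U|+|\nabla_xH|+[H]\le Ca^2(t-s)^{-1/2}U .
\]
Lemma~\ref{L:tag} therefore gives
\[
(\partial_s+\cL)\Sigma H\ge I-C\gamma a^2(t-s)^{-1/2}U .
\]
Since $0\le\Sigma H\le C\gamma a^2U$, integration along the process yields
\[
\E\int_0^tI\,ds\le C\gamma a^2\,\E\Phi(\nu_t).
\]

Write $\operatorname{Ent}Y=\E Y\log Y-\E Y\log\E Y$. By \eqref{ent} and the last bound,
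\[
\operatorname{Ent}\Phi(\nu_t)\le\operatorname{Ent}P_t\Phi(\nu_0)+C\gamma a^2\,\E\Phi(\nu_t).
\]
Changing one of the independent initial particles changes $\log P_t\Phi(\nu_0)$ by at most $Ca$. Subadditivity of entropy and Hoeffding's lemma \cite[Section~6.1]{BLM} then give $\operatorname{Ent}P_t\Phi(\nu_0)\le C\gamma a^2\E\Phi(\nu_t)$. We have shown that
\[
\frac d{d\tau}\Bigl(\frac1\tau\log\E e^{\tau F(\nu_t)}\Bigr)=\frac{\operatorname{Ent}\Phi(\nu_t)}{\tau^2\,\E\Phi(\nu_t)}\le\frac C\gamma .
\]
Integrating from $\tau=0$ proves \eqref{laplace} for the reference process.

Next we pass to $\nu^\zeta$. By \eqref{mult} and \eqref{ident}, the function $\bm y\mapsto U(\nu+\Gamma_z)-U(\nu)$ has $BL$ norm at most $Ca(t-s)^{-1/2}U(\nu)$. The definition of $\eps$ gives
\[
|(\cL^\zeta-\cL)U|\le C\gamma a\,\eps\,(t-s)^{-1/2}U .
\]
Applying Gr\"onwall's inequality to $s\mapsto\E U(\nu_s^\zeta)$, we obtain $\E\Phi(\nu_t^\zeta)\le e^{C\gamma a\eps}\E\Phi(\nu_t)$. This proves \eqref{laplace}.

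The first bound in \eqref{transfer} follows from Jensen's inequality by letting $\tau\to0^\pm$. The remaining bounds follow from Chernoff's inequality.
\end{proof}

\subsection{Correlations}

For a Borel function $G$ on $E^k\times\Ss$, put
\[
\|G\|_*=\sup|G|+\gamma\sup|\cD_{x'}G|,
\]
where $\cD_{x'}$ acts on the configuration.

\begin{lemma}\label{L:corr}
For $t\le T$,
\[
\bigl|\E\ip{G(\cdot,\nu_t)}{\mu_t^{\otimes k}-\bar\mu_t^{\otimes k}}\bigr|\le C_k\|G\|_*/\gamma .
\]
\end{lemma}

\begin{proof}
Let $\Upsilon_t$ be the supremum of the left side for $k=1$, over all $\|G\|_*\le1$ and all times up to $t$. It is bounded and nondecreasing. Replacing one factor $\mu_t$ at a time by $\bar\mu_t$, and integrating out the other variables, bounds the left side for general $k$ by $C_k\|G\|_*\Upsilon_t$. It remains to prove $\Upsilon_t\le C/\gamma$.

Let $k=1$ and $\|G\|_*\le1$. Up to $C/\gamma$, the quantity to be estimated is
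\[
\gamma^{-1}\E\Sigma G(\nu_t)-\E\ip{G(\cdot,\nu_t)}{\bar\mu_t}.
\]
For $t>0$ we may take $G$ smooth in this expression, by applying $S_\delta\otimes P_\delta^0$ and letting $\delta\to0$. The expression vanishes for functions of $x$ alone. So we may also assume that $\E G(x,\nu_t)=0$ for all $x$, now with $\|G\|_*\le2$. The second term then disappears.

Let $G_s=(S_{t-s}\otimes P_{t-s})G$. By the Markov property,
\begin{equation}\label{center}
\E G_s(x,\nu_s)=0,\qquad\E\nabla_xG_s(x,\nu_s)=0\qquad\text{for all }x.
\end{equation}
By \eqref{add}, \eqref{ident} and \eqref{heat},
\[
\|G_s\|_*\le C,\qquad\|\nabla_xG_s\|_*+\gamma[G_s]\le C(t-s)^{-1/2}.
\]
Now use Lemma~\ref{L:tag} and $(\partial_s+\cL+D\Delta_x)G_s=0$. Restoring the tagged particle and the diagonal tuples costs $O(\gamma^{-1}(t-s)^{-1/2})$, and $\chi=1$ with probability at least $1-e^{-\gamma}$. Therefore
\begin{equation}\label{duh}
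\gamma^{-1}\E\Sigma G(\nu_t)=\gamma^{-1}\E\Sigma G_0(\nu_0)+\int_0^t\E\,\cA\bigl(G_s(\cdot,\nu_s),\mu_s\bigr)\,ds+O(\gamma^{-1}).
\end{equation}

The particle $X_i$ is independent of $\nu_0-\delta_{X_i}$, and $\E G_0(x,\nu_0-\delta_{X_i})=O(1/\gamma)$ by \eqref{center}. Hence the first term on the right of \eqref{duh} is $O(1/\gamma)$. This argument needs no smoothness, so it also settles the case $t=0$.

The integrand $\cA(G_s(\cdot,\nu),\mu)$ is a finite sum of terms $\ip{G'(\cdot,\nu)}{\mu^{\otimes k}}$ with $k\le2$ and $\|G'\|_*\le C(t-s)^{-1/2}$. Up to an error $C(t-s)^{-1/2}\Upsilon_s$, its expectation is therefore
\[
\int\E\bigl[b(x,\mu_s)\cdot\nabla_xG_s(x,\nu_s)\bigr]\bar\mu_s(dx)+\int\E\bigl[\pi(z,\mu_s)\ip{G_s(\cdot,\nu_s)}{\Gamma_z}\bigr]\lambda[\bar\mu_s](dz).
\]
By \eqref{center}, both inner expectations are covariances. Lemma~\ref{L:conc} and the Cauchy--Schwarz inequality bound them by $C(t-s)^{-1/2}/\gamma$. Thus
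\[
\Upsilon_t\le\frac C\gamma+C\int_0^t(t-s)^{-1/2}\Upsilon_s\,ds,
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

Theorem~\ref{T1}(a) now follows. Its first bound is \eqref{transfer}. Its second is Lemma~\ref{L:corr} with $G$ independent of $\nu$, transferred to $\nu^\zeta$ by \eqref{transfer}.

\subsection{Identification of the limit}

Put $\varrho_s=\gamma^{-1}+\eps+1_{\{\|\mu_s^\zeta\|>M\}}$. For time-dependent test functions, It\^o's formula gives
\begin{equation}\label{ito}
d\ip{f_s}{\mu_s^\zeta}=\bigl[\ip{(\partial_s+D\Delta)f_s}{\mu_s^\zeta}+\cA(f_s,\mu_s^\zeta)+O(\|f_s\|_{BL}\varrho_s)\bigr]ds+d\mathcal M^f_s .
\end{equation}
The martingale $\mathcal M^f$ has jumps of size at most $4\|f_s\|_\infty/\gamma$, and
\begin{equation}\label{bracket}
\gamma\,d\langle\mathcal M^f,\mathcal M^g\rangle_s=\bigl[\mathcal Q(f_s,g_s,\mu_s^\zeta)+O(\|f_s\|_{BL}\|g_s\|_{BL}\varrho_s)\bigr]ds .
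\end{equation}
In particular $d\langle\mathcal M^f\rangle_s\le C\gamma^{-1}\|f_s\|_{BL}^2\,ds$.

Let $(\pi^\circ,\xi^\circ)$ be either $(\pi,\xi)$ or $(\hat\pi^\gamma,\hat\xi^\gamma)$, and let $\cA^\circ$ be the corresponding operator. Define
\[
\kappa_s=\|\bar\mu_s-\xi_s^\circ\|,\qquad\beta_s=\int\bigl|\E\pi(z,\mu_s)-\pi^\circ(z,\xi_s^\circ)\bigr|\,\lambda[\xi_s^\circ](dz).
\]
The next lemma reduces everything to an estimate of $\beta_s$.

\begin{lemma}\label{L:close}
Suppose that, for some $\theta\ge1/\gamma$,
\begin{equation}\label{gap}
\int_0^t\beta_s\,ds\le C\theta+C\int_0^t\kappa_s\,ds\qquad\text{for all }t\le T.
\end{equation}
Then $\kappa_t\le C(\theta+e_\zeta(t))$. Moreover, for $\|f\|_{C_b^2}\le1$ and $2\le p\le\gamma$,
\[
\Bigl\|\sup_{t\le T}|\ip f{\mu_t^\zeta-\xi_t^\circ}|\Bigr\|_{L^p}\le C\bigl(\sqrt{p/\gamma}+\theta+\eps+e_\zeta\bigr).
\]
\end{lemma}

\begin{proof}
In $\E\cA(f,\mu_s)$, Lemma~\ref{L:corr} lets us replace the integrating measures $\mu_s$ by $\bar\mu_s$. Since $\E b(x,\mu_s)=b(x,\bar\mu_s)$, we obtain
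\begin{equation}\label{star}
|\E\cA(f,\mu_s)-\cA^\circ(f,\xi_s^\circ)|\le C\|f\|_{BL}(\gamma^{-1}+\kappa_s)+C\|f\|_\infty\beta_s .
\end{equation}
Take expectations in \eqref{ito} for the reference process, with $f_s=S_{t-s}f$ and $f$ smooth with $\|f\|_\infty\le1$. Subtract the mild equation for $\xi^\circ$ and take the supremum over $f$. By \eqref{heat}, \eqref{star} and \eqref{gap},
\[
\kappa_t\le Ce_\zeta(t)+C\theta+C\int_0^t(t-s)^{-1/2}\kappa_s\,ds .
\]
Gr\"onwall's inequality, applied with each of the two expressions in $e_\zeta(t)$, gives the first claim. In particular $\int_0^T(\kappa_s+\beta_s)\,ds\le C(\theta+e_\zeta)$.

For the second claim, apply \eqref{ito} with $f_s=f$ and subtract the weak equation for $\xi^\circ$. The functional $F_f(\mu)=\ip{D\Delta f}\mu+\cA(f,\mu)$ satisfies $|\cD_xF_f|\le C/\gamma$ on $\Ss$. By \eqref{transfer} and \eqref{star},
\begin{equation}\label{drift}
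\bigl\|F_f(\mu_s^\zeta)-\ip{D\Delta f}{\xi^\circ_s}-\cA^\circ(f,\xi_s^\circ)\bigr\|_{L^p}\le C\bigl(\sqrt{p/\gamma}+\eps+\kappa_s+\beta_s\bigr).
\end{equation}
We integrate this in $s$ using Minkowski's inequality. The initial term and the term involving $\varrho_s$ are at most $C(\sqrt{p/\gamma}+\eps+e_\zeta)$ in $L^p$. Bernstein's inequality for martingales gives $\|\sup_t|\mathcal M^f_t|\|_{L^p}\le C(\sqrt{p/\gamma}+p/\gamma)$. Adding these bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T4}]
Take $\xi^\circ=\xi$. For fixed $(s,z)$ put $\vartheta=\ip{w_z}{\xi_s}$ and $W=\ip{w_z}{\mu_s-\bar\mu_s}$. Then $\E W=0$, $\E|W|^2\le C/\gamma$, and
\[
|\E\pi(z,\mu_s)-\pi(z,\xi_s)|\le C\kappa_s+|\E h_z(\vartheta+W)-h_z(\vartheta)| .
\]
The last term is at most $C\gamma^{-1/2}$. If $\nabla h_z$ is Lipschitz, Taylor's formula bounds it by $C\gamma^{-1}$.

In the Fr\"ohner--No\'e model, the function $h(a)+a_+$ has a $1$-Lipschitz derivative and so contributes at most $C/\gamma$. For the remaining part, write $\psi=\psi(z,\xi_s)$. By \eqref{tail},
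\[
0\le\E(\psi+W)_+-\psi_+\le\E(|W|-|\psi|)_+\le\int_{|\psi|}^\infty2e^{-c\gamma a^2}\,da ,
\]
and this contribution vanishes when $w_z\equiv0$. By \eqref{margin} and Fubini's theorem, its integral against $\sm$ is at most
\[
2\Lambda\int_0^\infty a^\alpha e^{-c\gamma a^2}\,da=C\gamma^{-(1+\alpha)/2}.
\]

In each case \eqref{gap} holds with $\theta=\theta_\gamma$. Lemma~\ref{L:close} gives \eqref{path} and $\kappa_t\le C(\theta_\gamma+e_\zeta(t))$. This bound on $\kappa_t$, combined with \eqref{transfer}, gives \eqref{strong}. Combined also with Lemma~\ref{L:corr}, it gives \eqref{weak}. The last assertion of Theorem~\ref{T4} follows from Theorem~\ref{T3}, since $h$ is differentiable away from $0$ and $h_z$ may be taken constant when $w_z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b) and (c)]
Take $\xi^\circ=\hat\xi^\gamma$ and fix $\delta\in(0,T)$. By Lemma~\ref{L:apriori}(3) there is a partition $O_0,O_1,\dots,O_n$ of $E$, independent of $\gamma$, with two properties. Each $O_i$ with $i\ge1$ lies in one species and has diameter at most $\delta$. Also $\int_0^T\hat\xi_s^\gamma(O_0)\,ds\le\delta$.

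Fix $z$, and let $F(\nu)=\pi(z,\nu/\gamma)$ and $F_\tau=P_\tau^0F$. Since $\cD_xF_\tau=(S_\tau\otimes P_\tau^0)\cD_xF$, on all configurations we have
\[
|\cD_xF_\tau|\le C/\gamma,\qquad|\nabla_xF_\tau|\le C\tau^{-1/2}/\gamma .
\]
So the drift and jump parts of $\cL F_\tau$ are $O(\tau^{-1/2})$ on $\Ss$. For $s\ge\delta$, It\^o's formula gives
\[
|\E F(\nu_s)-\E F_\delta(\nu_{s-\delta})|\le C\sqrt\delta .
\]

Let $\Pi$ be a Poisson process with intensity $\gamma\hat\xi^\gamma_{s-\delta}$. After independent diffusion for time $\delta$ it is again Poisson. By the mild equation, its intensity is then within $C\gamma\sqrt\delta$ of $\gamma\hat\xi_s^\gamma$ in variation. Hence
\[
|\E F_\delta(\Pi)-\hat\pi^\gamma(z,\hat\xi_s^\gamma)|\le C\sqrt\delta .
\]

In each cell $O_i$ with $i\ge1$, match as many points of $\nu_{s-\delta}$ and $\Pi$ as possible. Moving the matched points, of which there are at most $N$, changes $F_\delta$ by at most $C\sqrt\delta$. Each unmatched point costs at most $C/\gamma$. By Lemma~\ref{L:conc}, the cell counts divided by $\gamma$ have standard deviations at most $C\gamma^{-1/2}$. Therefore
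\[
|\E F_\delta(\nu_{s-\delta})-\E F_\delta(\Pi)|\le C\bigl(\sqrt\delta+n\gamma^{-1/2}+\kappa_{s-\delta}+\hat\xi^\gamma_{s-\delta}(O_0)\bigr).
\]

These three bounds are uniform in $z$, and $\beta_s\le C$ for $s<\delta$. Thus \eqref{gap} holds with $\theta=\sqrt\delta+n\gamma^{-1/2}$. Apply Lemma~\ref{L:close} and \eqref{transfer}, let $\gamma\to\infty$, and then let $\delta\to0$. This proves (b).

For (c), subtract the two mild equations and use Gr\"onwall's inequality to get
\[
\sup_{t\le T}\|\hat\xi_t^\gamma-\xi_t\|\le C\int|\hat\pi^\gamma(z,\xi_s)-\pi(z,\xi_s)|\,\sm(ds,dz).
\]
The right side tends to zero by dominated convergence. Weak continuity implies the hypothesis of (c), by the law of large numbers for Poisson processes. Finally, the weak topology on $M_F$ is metrized by countably many test functions in $C_b^2$. So (b) gives $\mu^\zeta\to\xi$ in probability, uniformly on $[0,T]$.
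\end{proof}

\subsection{Fluctuations}

We now work under the hypotheses of Theorem~\ref{T3}, with $\xi^\circ=\xi$ and $\gamma$ large. The proof of Theorem~\ref{T2} shows that $\kappa_s+\beta_s\le C\gamma^{-1/2}$ uniformly in $s$. The following lemma controls the quadratic remainders without any regularity of the kernels.

\begin{lemma}\label{L:quad}
Let $k\le2$, $\|G\|_*\le C$ and $\sup_{\bm x}\E G(\bm x,\nu_s)^2\le C/\gamma$. Then
\[
\E\bigl|\ip{G(\cdot,\nu_s^\zeta)}{(\mu_s^\zeta)^{\otimes k}-\xi_s^{\otimes k}}\bigr|\le C\bigl(\gamma^{-2/3}+\eps\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{transfer} we may pass to the reference process. Replacing $\xi_s$ by $\bar\mu_s$ then costs at most $C\gamma^{-1/2}\kappa_s\le C/\gamma$.

Let $G^\delta$ be $G$ truncated to $[-\delta,\delta]$, and put
\[
\Xi(\nu)=\ip{G^\delta(\cdot,\nu)}{(\nu/\gamma)^{\otimes k}-\bar\mu_s^{\otimes k}}.
\]
Then $|\Xi|\le C\delta$ and $|\cD_x\Xi|\le C/\gamma$, so $\|\Xi G^\delta\|_*\le C\delta$. Lemma~\ref{L:corr}, applied to $\Xi G^\delta$, gives $\E\,\Xi(\nu_s)^2\le C\delta/\gamma$.

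Next apply Lemma~\ref{L:corr} to $|G-G^\delta|$, which is at most $G^2/\delta$. This gives
\[
\E\ip{|G-G^\delta|(\cdot,\nu_s)}{\mu_s^{\otimes k}+\bar\mu_s^{\otimes k}}\le C\gamma^{-1}(1+\delta^{-1}).
\]
Choosing $\delta=\gamma^{-1/3}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: expansion.} For $f\in C_b^1$ with $\|f\|_{BL}\le C$, the functional $\cA_s(f,\cdot)$ is a quadratic polynomial. Hence, for a Borel function $\phi$ bounded by $C$,
\begin{align*}
\cA(f,\mu)-\cA(f,\xi_s)-\ip{\cB_sf}{\mu-\xi_s}
={}&\int\ip f{\Gamma_z}\bigl[\pi(z,\mu)-\pi(z,\xi_s)\bigr]\lambda[\xi_s](dz)\\
&+\ip\phi{(\mu-\xi_s)^{\otimes2}}\\
&+\int\ip f{\Gamma_z}\bigl[\pi(z,\mu)-\pi(z,\xi_s)\bigr]\bigl(\lambda[\mu]-\lambda[\xi_s]\bigr)(dz).
\end{align*}
By \eqref{strong}, Lemma~\ref{L:quad} applies to the last two terms. For the first of them take $G(x,\nu)=\ip{\phi(x,\cdot)}{\nu/\gamma-\xi_s}$. For the second, take $G$ to be the integral over $\bm y$, one reaction at a time. At $\mu=\mu_s^\zeta$ both terms are therefore $o(\gamma^{-1/2})$ in $L^1$, uniformly in $s$ and $f$.

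Since $h_z$ is Lipschitz, its difference quotients converge to $h'_{s,z}$ uniformly on compact sets. By \eqref{strong}, $Z_s^\zeta(w_z)$ is bounded in $L^2$, uniformly in $(s,z)$. Dominated convergence gives
\[
\int\E\bigl|\sqrt\gamma\,[\pi(z,\mu_s^\zeta)-\pi(z,\xi_s)]-h'_{s,z}(Z_s^\zeta(w_z))\bigr|\,\sm(ds,dz)\to0 .
\]

Apply \eqref{ito} to $f_s=f_{s,t}$, for which $(\partial_s+D\Delta)f_s=-\cB_sf_s$. Subtract the corresponding identity for $\xi$, which follows from \eqref{pide}, \eqref{back} and Fubini's theorem. We find that $Z^\zeta$ satisfies \eqref{Z} with $\cN_t(f)$ replaced by
\[
\cN_t^\zeta(f)=\sqrt\gamma\ip{f_{0,t}}{\mu_0^\zeta-\E\mu_0^\zeta}+\sqrt\gamma\,\mathcal M_t^{f_{\cdot,t}},
\]
up to an error that tends to zero in $L^1(\PP)$, uniformly for $t\le T$ and $\|f\|_{BL}\le C$.

\emph{Step 2: the noise.} The argument for \eqref{star}, together with \eqref{transfer}, shows that $\mathcal Q(f,g,\mu_s^\zeta)\to\mathcal Q(f,g,\xi_s)$ in $L^1$, uniformly in $s$ and in $f,g$ bounded in $BL$. By \eqref{bracket}, the rescaled brackets have deterministic limits. The rescaled jumps are $O(\gamma^{-1/2})$. Lindeberg's theorem applies to the initial term. The martingale central limit theorem \cite[Theorem~7.1.4]{EK} applies to the second term, and the limit is independent of the initial term because the limiting brackets are deterministic. Thus $\cN^\zeta\to\cN$ in finite-dimensional distributions. The covariances converge as well, and they are uniformly bounded.

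Now regard $\mathbf N^\zeta(s,z)=\cN_s^\zeta(w_z)$ as a random element of the separable Hilbert space $\mathcal H=L^2(\sm;\R^q)$. Define $\mathbf N$ from $\cN$ in the same way. By the stochastic Fubini theorem, each coordinate of $\mathbf N^\zeta$ in an orthonormal basis is again an initial term plus a martingale of the above type, with an integrand bounded in $BL$. So the coordinates converge jointly in law, and their second moments converge. Also $\E\|\mathbf N^\zeta\|_{\mathcal H}^2\to\E\|\mathbf N\|_{\mathcal H}^2$ by dominated convergence. The tails of the basis expansions are therefore uniformly small in mean square. Hence $\mathbf N^\zeta\to\mathbf N$ in law in $\mathcal H$, and so in $L^1(\sm;\R^q)$, jointly with any finite number of the $\cN_t^\zeta(f)$.

\emph{Step 3: the Volterra equation.} On $L^1(\sm;\R^q)$ define
\[
\mathcal V(Y)(t,z')=\int_{\{s\le t\}}\ip{(w_{z'})_{s,t}}{\Gamma_z}\,h'_{s,z}(Y(s,z))\,\sm(ds,dz).
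\]
The kernel is bounded, $h'_{s,z}$ has Lipschitz constant at most $\Lambda$, and $\|\lambda[\xi_s]\|\le C$. In the norm with weight $e^{-Rt}$, the map $\mathcal V$ therefore has Lipschitz constant at most $C/R$. For large $R$ it is a contraction, so $\mathrm{Id}-\mathcal V$ has a Lipschitz inverse. In particular \eqref{Z} has a unique solution.

By Step 1, $Y^\zeta(s,z)=Z_s^\zeta(w_z)$ satisfies $Y^\zeta-\mathcal V(Y^\zeta)=\mathbf N^\zeta+o(1)$, where the error tends to zero in probability in $L^1(\sm;\R^q)$. Step 2 and the continuous mapping theorem give $Y^\zeta\to(\mathrm{Id}-\mathcal V)^{-1}\mathbf N$ in law, jointly with the noise. Using Step 1 once more gives the convergence of the finite-dimensional distributions of $Z^\zeta$. If $h'_{s,z}$ is linear almost everywhere, all these maps are linear, and $Z$ is centered Gaussian.

Finally, let $f\in C_b^2$. By \eqref{ito} and \eqref{drift}, the process $Z^\zeta(f)$ is the sum of three parts. These are an initial value bounded in $L^2$, the time integral of a process bounded in $L^2$, and a martingale whose bracket is uniformly Lipschitz in time. Aldous's criterion gives tightness in $\mathbb D_{\R^n}[0,T]$.
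\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{L:apriori}}

Only reactions of order zero or one can increase the population. Each adds at most two particles, and their total rate is at most $L\Lambda(\gamma+\|\nu\|)$. Hence $\|\nu_t^\zeta\|$ is dominated by a branching process that starts from $\lceil\gamma\rceil+n$ individuals, each of which gives birth to two more at rate $L\Lambda$. At time $T$ this process is a sum of at most $C\gamma$ independent copies of a variable with an exponential moment. This proves non-explosion and $\E e^{c\gamma X}\le e^{C\gamma}$. Markov's inequality gives the rest of (1) for large $M$.

For (2), write
\[
\cA(f,\mu)=\ip{b(\cdot,\mu)\cdot\nabla f-\mathsf k(\cdot,\mu)f}{\mu}+\ip f{\mathsf g[\mu]},
\]
where $\mathsf k\ge0$ is the consumption rate and $\mathsf g[\mu]\ge0$ is the production measure. For a signed measure $\sigma$, put $\tilde\sigma=\sigma\min\{1,M/\|\sigma\|\}$. Extend $\cA$ to $\sigma$ by evaluating $b$, $\mathsf k$ and $\mathsf g$ at $|\tilde\sigma|$ and integrating the first term against $\tilde\sigma$. The extension is Lipschitz in $\sigma$ with constant $C\|f\|_{BL}$. By \eqref{heat}, the Picard iterates for \eqref{pide} converge in variation, uniformly on $[0,T]$, at a rate independent of $\pi$.

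The fixed point solves a linear Fokker--Planck equation with bounded drift, bounded killing rate, and nonnegative source and initial value. It is nonnegative by the Feynman--Kac formula. Testing with $f=1$ gives
\[
\|\xi_t\|\le\Lambda+2L\Lambda\int_0^t(1+\|\xi_s\|)\,ds .
\]
For large $M$ the truncation is therefore inactive. The same bound holds for every bounded nonnegative solution, which gives uniqueness.

For (3), use $0\le\pi\le1$ and the bound $|\nabla p_t|\le Ct^{-1/2}p_{2t}$ for the heat kernel $p_t$. By induction, the absolute value of each Picard iterate is dominated by a path of measures that has bounded mass and does not depend on $\pi$. The time integral of that path is a single finite measure, and hence is tight. Since the iterates converge uniformly in $\pi$, (3) follows. \qed

\subsection{Justification of the calculus}\label{S:calc}

Fix $\gamma$, and identify functions on $\Ss$ with symmetric functions on $\bigsqcup_{k\le N}E^k$. Let $\cL^0$ be the generator of $P^0_t$. The operator $\cL-\cL^0$ maps $C_b^1(\Ss)$ boundedly into the bounded Borel functions. For smooth $\Phi$, the equation
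\[
U_t=P_t^0\Phi+\int_0^tP_{t-s}^0(\cL-\cL^0)U_s\,ds
\]
therefore has a unique solution in $C([0,T];C_b^1(\Ss))$. By the interior $L^p$ estimates for the heat equation, $U$ belongs to $W^{1,2}_{p,\rm loc}$ for every $p<\infty$, and $\partial_tU=\cL U$ almost everywhere.

Consider bounded continuous functions that have this Sobolev regularity, a bounded spatial gradient, and a bounded image under the heat operator. The It\^o--Krylov formula \cite[Section~2.10]{K} states that It\^o's formula holds for $W^{1,2}_{p,\rm loc}$ functions, with $p$ large, along nondegenerate diffusions with bounded coefficients. Applied between reactions, it gives It\^o's formula for this class along $\nu^\zeta$ and $\nu$. In particular $U_t=P_t\Phi$.

The same argument applies with an additional, independently diffusing variable $x$. The class is stable under smooth compositions, $\cD_x$ and $\Sigma$, and it contains the functions $f_{s,t}$. Jump terms evaluate only continuous functions. Identities involving second derivatives are needed only almost everywhere.

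Finally, let $t>0$. A reaction occurs in $[t-\delta,t]$ with probability $O(\delta)$. On the complementary event, the law at time $t$ is dominated by that of a diffusion with bounded drift, which is absolutely continuous by Girsanov's theorem. Letting $\delta\to0$ shows that $\nu_t^\zeta$ has an absolutely continuous law.

\end{document}
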